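# Divide and Conquer Kernel Ridge Regression: A Short Proof from Fourth Moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main error bound of Zhang, Duchi and Wainwright for averaged kernel ridge regression. The error is controlled by a single scalar function of the design, and the tail of that scalar is controlled by Chebyshev's inequality and a union bound. No spectral truncation or matrix concentration inequality is used. The bound is also stronger than the original: the constants are smaller, two of the three remainder terms disappear, and the third is exponentially small when the eigenfunctions have only four moments. One prefactor in the original remainder must be corrected, as we show by example. The same method gives an oracle inequality for misspecified models.

## 1 Introduction

Given $N$ independent copies of a pair $(X,Y)$, kernel ridge regression (KRR) estimates $f^*(x)=\mathbb E[Y\mid X=x]$ by penalized least squares in a reproducing kernel Hilbert space $\mathcal H$. Its cost can be reduced by splitting the data into $m$ parts, fitting each part separately, and averaging. Zhang, Duchi and Wainwright [14] showed that the average keeps the full-sample minimax rate over a wide range of $m$. Their proof truncates the eigenexpansion of the kernel and controls the truncated design by a matrix moment inequality. It then estimates the effect of the discarded coordinates, once for the bias and once for the variance.

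Later analyses work under other hypotheses. Operator methods [6, 10] and leave-one-out methods [13] drop the moment condition on the eigenfunctions, but they assume a bounded kernel and cover different ranges of $m$. Liu, Shang and Cheng [7] apply empirical process bounds to uniformly bounded eigenfunctions. For one machine and a bounded kernel, Dicker, Foster and Hsu [2] obtain an exponentially small remainder from operator concentration inequalities. The most elementary related argument we know is that of Mourtada and Rosasco [9]. For $n$ samples and penalty $\lambda$, their bound carries the factor $(1+\sup_xK(x,x)/(\lambda n))^2$. With $n=N/m$, this factor is bounded only if $m=O(\lambda N)$, so it does not reach the nearly linear number of machines allowed in [14].

In this paper we prove the bound of [14] in its original generality from two observations. First, both the squared bias and the variance are at most linear in one number $W$, the factor by which the regularized sample covariance falls short of its mean. Second, a sum of positive operators is large as soon as half of its terms are large. We may therefore cut the sample into blocks, apply Chebyshev's inequality to each, and ignore the blocks on which it fails.

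These ingredients have precedents. The conditional bias–variance decomposition is standard [3, 9, 13], and quantities like $W$ are routine in operator analyses of KRR [1, 10]. Oliveira [12] and Koltchinskii and Mendelson [5], among others, showed that lower bounds on a sample covariance need few moments. Taking a majority over blocks is the median-of-means device [11], used for regression in [4] and for lower bounds on quadratic processes in [8]. Our contribution is to show that this combination suffices for the whole theorem.

Section 2 fixes notation, and Section 3 states the results and compares them with [14]. Section 4 contains the complete proof of the main theorem, Section 5 proves the oracle inequality, and Section 6 discusses sharpness. The counterexample is in the appendix. References to statements in [14] are to the arXiv version.

## 2 Background and problem formulation

### 2.1 Reproducing kernels

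As in [14], the kernel has a Mercer expansion $K(x,x')=\sum_j\mu_j\phi_j(x)\phi_j(x')$. The finitely or countably many eigenvalues $\mu_1\ge\mu_2\ge\cdots>0$ have a finite sum. The $\phi_j$ are orthonormal in $L^2(\mathbb P)$, and the functions $\sqrt{\mu_j}\phi_j$ form an orthonormal basis of $\mathcal H$. We write $\|\cdot\|_2$ for the norm of $L^2(\mathbb P)$ and $\langle\cdot,\cdot\rangle$ for the inner product of $\mathcal H$.

The function $\xi_x=K(x,\cdot)$ satisfies $f(x)=\langle f,\xi_x\rangle$ and has coordinates $\sqrt{\mu_j}\phi_j(x)$ in this basis. Hence $\Sigma=\mathbb E[\xi_X\otimes\xi_X]$ is diagonal with entries $\mu_j$, and $\|f\|_2^2=\langle f,\Sigma f\rangle$. For $\lambda>0$, put $\Sigma_\lambda=\Sigma+\lambda I$. The effective dimension is

$$\gamma=\operatorname{tr}(\Sigma\Sigma_\lambda^{-1})=\sum_j\frac{\mu_j}{\mu_j+\lambda}.$$

We use two elementary facts about operators $0\preceq A\preceq B$: that $\operatorname{tr}(\Sigma A)\le\operatorname{tr}(\Sigma B)$, and that $B^{-1}\preceq A^{-1}$ when $A$ is invertible.

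### 2.2 Kernel ridge regression

For an i.i.d. sample $(x_i,y_i)_{i\le n}$, let $\hat\Sigma=\frac1n\sum_i\xi_{x_i}\otimes\xi_{x_i}$ and $\hat\Sigma_\lambda=\hat\Sigma+\lambda I$. The KRR estimate minimizes $L(f)=\frac1n\sum_i(f(x_i)-y_i)^2+\lambda\|f\|_{\mathcal H}^2$. Setting the gradient to zero gives

$$\hat f=\hat\Sigma_\lambda^{-1}\,\frac1n\sum_{i=1}^n y_i\xi_{x_i}.\tag{1}$$

## 3 Main results and their consequences

### 3.1 Algorithm and assumptions

Split $N=mn$ i.i.d. observations at random into $m$ subsets of size $n$. Compute (1) on each subset with the same $\lambda$, and let $\bar f$ be the average of these $m$ independent estimates.

**Assumption A.** $\mathbb E[\phi_j(X)^4]\le\rho^4$ for all $j$.

**Assumption B.** $f^*\in\mathcal H$ and $\mathbb E[(Y-f^*(X))^2\mid X]\le\sigma^2$.

Necessarily $\rho\ge1$. Assumption B is the same as in [14]. That paper assumes $\mathbb E|\phi_j(X)|^{2k}\le\rho^{2k}$ for some $k\ge2$, which implies Assumption A with the same $\rho$.

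### 3.2 Statement of main results

Throughout, we write

$$\kappa=\rho^4\gamma^2\qquad\text{and}\qquad p=2\exp\Big(-\frac{n}{96\kappa}\Big).$$

**Theorem 1.** *Under Assumptions A and B, for all $m,n\ge1$ and $\lambda>0$,*

$$\mathbb E\|\bar f-f^*\|_2^2\le\Big(8+\frac{p\mu_1}{\lambda}\Big)\Big(\lambda\|f^*\|_{\mathcal H}^2+\frac{\sigma^2\gamma}{N}\Big).\tag{2}$$

*Consequently, for every real $k\ge2$,*

$$\mathbb E\|\bar f-f^*\|_2^2\le8\lambda\|f^*\|_{\mathcal H}^2+\frac{8\sigma^2\gamma}{N}+\Big(6\sqrt k\,\frac{\rho^2\gamma}{\sqrt n}\Big)^k\mu_1\Big(\|f^*\|_{\mathcal H}^2+\frac{\sigma^2}{m\lambda}\Big).\tag{3}$$

**Comparison with the original statement.** Theorem 1 of [14] bounds the same error by

$$\Big(8+\frac{12}m\Big)\lambda\|f^*\|_{\mathcal H}^2+\frac{12\sigma^2\gamma}N+\inf_{d\in\mathbb N}\{T_1(d)+T_2(d)+T_3(d)\}.\tag{4}$$

Here $T_1(d)$ and $T_2(d)$ are nonnegative truncation errors, which vanish if $K$ has rank at most $d$. The last term is

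$$T_3(d)=\Big(C\,b(n,d,k)\frac{\rho^2\gamma}{\sqrt n}\Big)^k\,F\,\Big(1+\frac{2\sigma^2}{m\lambda}+\frac{4\|f^*\|_{\mathcal H}^2}m\Big),$$

where $C$ is universal, $b(n,d,k)\ge\sqrt k$, and the prefactor is printed as $F=\|f^*\|_2^2$. With that prefactor the inequality is false.

**Proposition 1.** *Fix $m$ and $n$. For each $\lambda\in(0,1/2]$ there is a rank-two kernel with $\mu_1=1$ and $|\phi_j|\le\sqrt2$, together with two models satisfying Assumption B, such that as $\lambda\to0$:*

*(a) in the first model, $f^*=0$, $\sigma=1$, and the error is at least of order $1/\lambda$;*

*(b) in the second, $\sigma=0$, $\|f^*\|_{\mathcal H}=1$, $\|f^*\|_2^2=\lambda$, and the error stays bounded away from zero.*

Taking $d=2$, the printed bound is at most $24/N$ in case (a) and is $O(\lambda)$ in case (b). There are two slips in [14]. Its Appendix A uses in $L^2(\mathbb P)$ a contraction that holds in $\mathcal H$, and its Lemma 2 displays a factor $\|f^*\|_2^2$ that the proof does not produce. Repairing both with $\|f\|_2^2\le\mu_1\|f\|_{\mathcal H}^2$ turns the last two factors of $T_3$ into

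$$\mu_1\Big(\|f^*\|_{\mathcal H}^2+\frac{2\sigma^2}{m\lambda}+\frac{4\|f^*\|_{\mathcal H}^2}m\Big).$$

In particular, $F=\mu_1\max\{1,\|f^*\|_{\mathcal H}^2\}$ is a valid prefactor. We recall, but have not rechecked, that the journal version takes $F$ proportional to $\|f^*\|_{\mathcal H}^2$. That would address (b), but (a) excludes every $F$ that vanishes with $f^*$.

Inequality (3) implies the corrected bound (4) term by term, for all values of the parameters, with $C=6$ and without $T_1$ or $T_2$. Moreover, if $n\ge96\kappa\log(m\mu_1/\lambda)$, then the first factor in (2) is at most $8+2/m$. In that range (4) holds exactly as printed, even with its whole remainder deleted.

We next allow $f^*\notin\mathcal H$, assuming $\mathbb EY^2<\infty$. Fix $\bar\lambda\in[0,\lambda]$, and let $f_0$ minimize $\mathbb E(f(X)-Y)^2+\bar\lambda\|f\|_{\mathcal H}^2$ over $\mathcal H$. If $\bar\lambda=0$, we assume that the minimizer exists. Put

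$$R=\|f_0\|_{\mathcal H},\qquad\sigma_0^2(x)=\mathbb E[(Y-f_0(X))^2\mid X=x],\qquad\tau^4=\mathbb E\,\sigma_0^4(X).$$

**Theorem 2.** *If Assumption A holds and $\tau<\infty$, then for every $q>0$,*

$$\mathbb E\|\bar f-f^*\|_2^2\le\Big(1+\frac1q\Big)\inf_{\|f\|_{\mathcal H}\le R}\|f-f^*\|_2^2+(1+q)\,\mathcal E,$$

*where $\mathcal E=2(\lambda-\bar\lambda)R^2+\big(\frac1m+\frac{2\kappa}n\big)D$ and*

$$D=64(\lambda-\bar\lambda)R^2+\frac{64\rho^2\tau^2\gamma}n+2\sqrt p\,\mu_1\Big(R^2+\frac{\tau^2}\lambda\Big).$$

**Remark.** The conditions of Theorem 2 in [14], with $d\ge2$, imply $\kappa/n\le1/(m\log^22)$ and $(k\kappa/n)^{k/2}(R^2+\tau^2/\lambda)\le1/N$. Inequality (6) below, with $2k$ in place of $k$, then gives

$$\mathcal E\le\Big(2+\frac{384}m\Big)(\lambda-\bar\lambda)R^2+\frac{384\rho^2\tau^2\gamma}N+\frac{12\cdot9^k\mu_1}{mN}.$$

This has the form of the residual in [14], except that our last constant depends on $k$ and $\mu_1$. That constant is called universal in [14], but the proof there absorbs $C^k$ and $\rho^4\operatorname{tr}\Sigma$ into it.

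### 3.3 Some consequences

**Corollary 1.** *Under Assumptions A and B, if $m\le N/\big(96\rho^4\gamma^2\log(e+\mu_1/\lambda)\big)$, then*

$$\mathbb E\|\bar f-f^*\|_2^2\le10\Big(\lambda\|f^*\|_{\mathcal H}^2+\frac{\sigma^2\gamma}N\Big).$$

*In particular, for $N\ge2$ the error is at most $c'(\|f^*\|_{\mathcal H}^2+\sigma^2)$ times the rate in the table below. The constants $c,c'>0$ depend only on $\mu_1,c_1,c_2,\nu$.*

| Eigenvalues | $\lambda$ | Upper limit on $m$ | Rate |
|---|---|---|---|
| rank $r$ | $r/N$ | $cN/(\rho^4r^2\log N)$ | $r/N$ |
| $\mu_j\le c_1j^{-2\nu}$, $\nu>\frac12$ | $N^{-\frac{2\nu}{2\nu+1}}$ | $cN^{\frac{2\nu-1}{2\nu+1}}/(\rho^4\log N)$ | $N^{-\frac{2\nu}{2\nu+1}}$ |
| $\mu_j\le c_1e^{-c_2j^2}$ | $1/N$ | $cN/(\rho^4\log^2N)$ | $\sqrt{\log N}/N$ |

These are the rates and ranges that [14] obtains for *uniformly bounded* eigenfunctions. Under moment conditions, the ranges in [14] grow with $N$ only if the eigenfunctions have more than eight moments. Here four suffice.

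## 4 Proofs of Theorem 1 and related results

### 4.1 Proof of Theorem 1

For one subsample of size $n$, let $W$ be the smallest number such that

$$\Sigma_\lambda\preceq W\,\hat\Sigma_\lambda.$$

Since $\Sigma_\lambda\preceq(\mu_1+\lambda)I$ and $\hat\Sigma_\lambda\succeq\lambda I$, we always have

$$W\le1+\mu_1/\lambda.\tag{5}$$

**Lemma 1 (Error bound).** *Under Assumption B, $\mathbb E\|\bar f-f^*\|_2^2\le\mathbb E[W]\,\big(\lambda\|f^*\|_{\mathcal H}^2+\sigma^2\gamma/N\big)$.*

**Lemma 2 (Design bound).** *Under Assumption A, $\mathbb P(W>8)\le p$.*

Lemma 2 and (5) give $\mathbb EW\le8+p\mu_1/\lambda$, so Lemma 1 proves (2).

To deduce (3), it suffices to bound both $p$ and $p\gamma/n$ by $(36k\kappa/n)^{k/2}$. The inequality $e^{-x}\le(a/(ex))^a$ with $a=k/2$ gives

$$p\le2(18k\kappa/n)^{k/2}\le(36k\kappa/n)^{k/2}.\tag{6}$$

This also bounds $p\gamma/n$ when $\gamma\le n$. When $\gamma>n$, we have $\kappa\ge\gamma>n$, so $p\gamma/n\le2\kappa/n\le(36k\kappa/n)^{k/2}$. ∎

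### 4.2 Proof of Lemma 1

Let $\varepsilon_i=y_i-f^*(x_i)$. By (1), $\hat f-f^*=h+v$, where

$$h=-\lambda\hat\Sigma_\lambda^{-1}f^*,\qquad v=\frac1n\sum_i\varepsilon_i\hat\Sigma_\lambda^{-1}\xi_{x_i}.$$

Given all the covariates, the $m$ copies of $h$ are fixed, while the $m$ copies of $v$ are independent and centered. By convexity of the squared norm,

$$\mathbb E\|\bar f-f^*\|_2^2\le\mathbb E\|h\|_2^2+\frac1m\mathbb E\|v\|_2^2.$$

For the first term, $\Sigma\preceq W\hat\Sigma_\lambda$ gives

$$\|h\|_2^2\le W\langle h,\hat\Sigma_\lambda h\rangle=W\lambda^2\langle f^*,\hat\Sigma_\lambda^{-1}f^*\rangle\le W\lambda\|f^*\|_{\mathcal H}^2.$$

For the second, $\hat\Sigma_\lambda^{-1}\hat\Sigma\hat\Sigma_\lambda^{-1}\preceq\hat\Sigma_\lambda^{-1}\preceq W\Sigma_\lambda^{-1}$ gives

$$\mathbb E\big[\|v\|_2^2\mid x_1,\dots,x_n\big]\le\frac{\sigma^2}{n^2}\sum_i\|\hat\Sigma_\lambda^{-1}\xi_{x_i}\|_2^2=\frac{\sigma^2}n\operatorname{tr}\big(\Sigma\hat\Sigma_\lambda^{-1}\hat\Sigma\hat\Sigma_\lambda^{-1}\big)\le W\frac{\sigma^2\gamma}n.$$

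Taking expectations proves the lemma. ∎

### 4.3 Proof of Lemma 2

**One block.** Let $z_i=\Sigma_\lambda^{-1/2}\xi_{x_i}$, so that $\|z_i\|_{\mathcal H}^2=\sum_j\frac{\mu_j}{\mu_j+\lambda}\phi_j(x_i)^2$. The triangle inequality in $L^2(\mathbb P)$ gives $\mathbb E\|z_i\|_{\mathcal H}^4\le\kappa$. For nonempty $B\subseteq\{1,\dots,n\}$, define

$$S_B=\sum_{i\in B}(\xi_{x_i}\otimes\xi_{x_i}+\lambda I),\qquad A_B=\frac{\Sigma_\lambda^{-1/2}S_B\Sigma_\lambda^{-1/2}}{|B|}-I.$$

Then $A_B$ is the average over $B$ of the independent centered operators $z_i\otimes z_i-\mathbb E[z_i\otimes z_i]$. Their variances add in the Hilbert–Schmidt norm, and $\|z_i\otimes z_i\|_{\rm HS}=\|z_i\|_{\mathcal H}^2$. Hence

$$\mathbb E\|A_B\|_{\rm op}^2\le\mathbb E\|A_B\|_{\rm HS}^2\le\kappa/|B|.\tag{7}$$

Call $B$ *good* if $\|A_B\|_{\rm op}\le1/2$, and *bad* otherwise. A good block satisfies $S_B\succeq\frac{|B|}2\Sigma_\lambda$. By Chebyshev's inequality, a block of size $s=\lceil64\kappa\rceil$ is bad with probability at most $1/16$.

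**Many blocks.** Fix $\ell=\lfloor n/s\rfloor$ disjoint blocks of size $s$. Suppose that $\ell\ge1$, so that $\ell s\ge n/2$. If at least half of the blocks are good, we discard all the other summands, which are positive, and obtain

$$n\hat\Sigma_\lambda=S_{\{1,\dots,n\}}\succeq\frac\ell2\cdot\frac s2\,\Sigma_\lambda\succeq\frac n8\,\Sigma_\lambda.$$

Thus $W>8$ requires more than $\ell/2$ bad blocks. The blocks are independent, and there are at most $2^\ell$ possibilities for the set of bad ones. Therefore

$$\mathbb P(W>8)\le2^\ell\,16^{-\ell/2}=2^{-\ell},$$

which also holds trivially when $\ell=0$.

By (5), we may assume $\mu_1>7\lambda$, since otherwise $W\le8$ surely. Then $\gamma>7/8$, so $\kappa>1/2$ and $s\le66\kappa$. Hence $2^{-\ell}\le2^{1-n/(66\kappa)}\le p$. ∎

### 4.4 Proof of Corollary 1

The condition on $m$ gives $p\mu_1/\lambda\le2$, so the first claim follows from (2). For the table, use $\gamma\le J+\lambda^{-1}\sum_{j>J}\mu_j$ with $J=r$, $J=\lceil N^{1/(2\nu+1)}\rceil$ and $J=\lceil\sqrt{(\log N)/c_2}\rceil$, respectively. In each case $\gamma=O(J)$ and $\log(e+\mu_1/\lambda)=O(\log N)$. ∎

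## 5 Proof of Theorem 2

We begin with the reduction used in [14]. The function $f_0$ minimizes $\|f-f^*\|_2^2+\bar\lambda\|f\|_{\mathcal H}^2$, so it also minimizes $\|f-f^*\|_2$ over the ball of radius $R$. Since $(x+y)^2\le(1+1/q)x^2+(1+q)y^2$, it suffices to prove $\mathbb E\|\bar f-f_0\|_2^2\le\mathcal E$.

For one subsample, put $\Delta=\hat f-f_0$ and $u=\Sigma_\lambda^{1/2}\Delta$. Independence of the subsamples and $\Sigma\preceq\Sigma_\lambda$ give

$$\mathbb E\|\bar f-f_0\|_2^2\le\|\mathbb Eu\|_{\mathcal H}^2+\frac1m\mathbb E\|u\|_{\mathcal H}^2.\tag{8}$$

With $e_i=y_i-f_0(x_i)$ and $A=A_{\{1,\dots,n\}}$, equation (1) becomes

$$(I+A)u=g,\qquad\text{where}\quad g=\frac1n\sum_ie_iz_i-\lambda\Sigma_\lambda^{-1/2}f_0.$$

Optimality of $f_0$ means that $\mathbb E[e_i\xi_{x_i}]=\bar\lambda f_0$, so $\mathbb Eg=-(\lambda-\bar\lambda)\Sigma_\lambda^{-1/2}f_0$. Writing $a=(\lambda-\bar\lambda)R^2$ and using Cauchy–Schwarz, we get

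$$\|\mathbb Eg\|_{\mathcal H}^2\le a,\qquad\mathbb E\|g\|_{\mathcal H}^2\le a+\frac1n\mathbb E\big[\sigma_0^2(x_1)\|z_1\|_{\mathcal H}^2\big]\le a+\frac{\rho^2\tau^2\gamma}n.$$

**The second moment of $u$.** On $\{W\le8\}$ we have $I+A\succeq I/8$, so $\|u\|_{\mathcal H}\le8\|g\|_{\mathcal H}$. On $\{W>8\}$, inequality (5) implies $W\le2\mu_1/\lambda$. Since $L$ is a nonnegative quadratic minimized at $\hat f$, on this event

$$\|u\|_{\mathcal H}^2\le W\langle\Delta,\hat\Sigma_\lambda\Delta\rangle=W\big(L(f_0)-L(\hat f)\big)\le\frac{2\mu_1}\lambda L(f_0).$$

The event depends only on the covariates. Given these, $L(f_0)$ has mean $\frac1n\sum_i\sigma_0^2(x_i)+\lambda R^2$, a random variable of $L^2$ norm at most $\tau^2+\lambda R^2$. Cauchy–Schwarz and Lemma 2 therefore give

$$\mathbb E\|u\|_{\mathcal H}^2\le64\,\mathbb E\|g\|_{\mathcal H}^2+\frac{2\mu_1}\lambda\sqrt p\,(\tau^2+\lambda R^2)\le D.$$

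**The mean of $u$.** We have $\mathbb Eu=\mathbb Eg-\mathbb E[Au]$. By Cauchy–Schwarz and (7), $\|\mathbb Eu\|_{\mathcal H}^2\le2a+2\kappa D/n$. Substituting both estimates into (8) completes the proof. ∎

## 6 Discussion

The higher moments in [14] serve to bound the deviation of the sample covariance in both directions. Lemma 1 needs only the lower direction, where a large observation can only help. This explains why four moments are enough.

Under Assumption A, the order $n/\gamma^2$ of the exponent in (2) cannot be improved. Take the linear kernel on $\mathbb R^r$ with $r\ge2$, and let $w=(1,\dots,1)/\sqrt r$. Let $X=rw$ with probability $r^{-2}$. Otherwise, let $X$ be a standard Gaussian vector in $w^\perp$ divided by $\sqrt{1-r^{-2}}$. Then $\Sigma=I$, and the coordinate functions satisfy Assumption A with $\rho^4=5$.

Let $Y=f^*(X)=\langle w,X\rangle$. Since $w$ is an eigenvector of $\hat\Sigma$, each local estimate equals $tf^*$ for some $t\in[0,1]$, and $t=0$ if the subsample misses the point $rw$. By Jensen's inequality, the error is at least $(1-r^{-2})^{2n}\ge e^{-4n/r^2}$ for every $\lambda$. An error of order $r/N$ therefore forces $m=O\big(N/(r^2\log(N/r))\big)$ as $N/r\to\infty$.

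Stronger hypotheses on the design permit more machines [7]. Lemma 1 uses no moment condition on the eigenfunctions, so any better bound on $\mathbb EW$ transfers directly to the averaged estimate.

## Appendix A. Proof of Proposition 1

Let $X$ be uniform on $\{0,1\}$, and identify a function with its pair of values. Take $\mu_1=1$, $\mu_2=\lambda$ and

$$\phi_1=\sqrt2\,\big(\sqrt\lambda,\ \sqrt{1-\lambda}\big),\qquad\phi_2=\sqrt2\,\big(\sqrt{1-\lambda},\ -\sqrt\lambda\big).$$

Then $K(0,0)\le4\lambda$ and $\|\xi_0\|_2^2\ge\phi_1(0)^2=2\lambda$. With probability $2^{-N}$, every covariate equals $0$. On this event, (1) gives $\bar f=\bar y\,\xi_0/(K(0,0)+\lambda)$, where $\bar y$ is the mean of all $N$ responses. Hence, on this event,

$$\|\bar f\|_2^2\ge\frac{2\bar y^2}{25\lambda}.$$

For (a), let $Y$ be a uniform random sign independent of $X$. Then $\mathbb E\bar y^2=1/N$, so the error is at least $2^{1-N}/(25N\lambda)$.

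For (b), let $Y=f^*(X)$ with $f^*=\sqrt\lambda\,\phi_2$. On the same event, $\bar y^2=2\lambda(1-\lambda)\ge\lambda$, so $\|\bar f-f^*\|_2\ge\sqrt2/5-\sqrt\lambda$. ∎
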